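\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Os}{\mathbb O}
\newcommand{\Xs}{\mathbb X}
\newcommand{\J}{\mathcal J}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\wx}{\widetilde{\mathbf x}}
\newcommand{\wy}{\widetilde{\mathbf y}}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\wS}{\widetilde{\mathfrak S}}
\newcommand{\wt}{\widetilde\tau}
\newcommand{\wC}{\widetilde C^-}
\newcommand{\wdm}{\widetilde\partial^-}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[Invariance of the sign-refined grid complex]{A short proof of invariance for sign-refined combinatorial link Floer homology}
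\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The grid complex of a link lifts to the integers by means of the spin extension of the permutation group. We give a short proof that its filtered quasi-isomorphism type is a link invariant. We put a weight on every square of the grid and compute the square of the operator which counts empty rectangles. Invariance under commutation follows from this formula by algebra. The same formula makes the operator rigid, and this gives invariance under stabilization without constructing a stabilization map by hand. The only configurations to be enumerated are pairs of rectangles.
\end{abstract}

\maketitle

\section{Introduction}

Link Floer homology was defined by counting holomorphic disks \cite{OS1,OS2,Ras}. Manolescu, Ozsv\'ath and Sarkar \cite{MOS} computed it modulo $2$ from a grid diagram. Manolescu, Ozsv\'ath, Szab\'o and Thurston \cite{MOST} proved its invariance directly on grids and lifted it to the integers, and Gallais \cite{Ga} obtained the signs from the spin extension of the permutation group. Our aim is a short proof of invariance for Gallais's complex.

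We begin with notation, taken from \cite{MOST}. A grid diagram $G$ of complexity $n\ge2$ is an $n\times n$ array of squares on the torus, with fundamental domain $[0,n)^2$. Each row and each column contains one $O$ and one $X$, in different squares. Joining the markings along rows and columns, with vertical strands on top, gives an oriented link with components numbered $1,\dots,l$. Let $\Os=\{O_1,\dots,O_n\}$ and $\Xs$ be the two sets of markings. Let $\Os_i,\Xs_i$ be their parts on the $i$-th component, and let $n_i=\#\Os_i$.

A \emph{generator} is a permutation $\x\in\Sym_n$ of $\{0,\dots,n-1\}$, drawn as the set of points $(i,\x(i))$. A \emph{rectangle from $\x$ to $\y$} is an embedded rectangle whose SW and NE corners are in $\x$, such that replacing them by the other two corners gives $\y$. It is \emph{empty} if its interior misses $\x$.

For two points of the plane, let $\J(a,b)=\frac12$ if $(a_1-b_1)(a_2-b_2)>0$ and $\J(a,b)=0$ otherwise. Extend $\J$ bilinearly, a square being represented by its center. A \emph{transversal} is a set $P$ of squares with one in each row and each column. Put
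\[
M_P(\x)=\J(\x-P,\x-P)+1,\qquad
A_i(\x)=\J\bigl(\x-\tfrac12(\Xs+\Os),\,\Xs_i-\Os_i\bigr)-\tfrac{n_i-1}2 .
\]
The Maslov degree is $M=M_{\Os}$ and the Alexander level is $A=(A_1,\dots,A_l)$. Let $\Lambda=\Z[U_1,\dots,U_n]$. The variable $U_j$ lowers $M$ by $2$, and it lowers $A_i$ by $1$ if $O_j\in\Os_i$. The filtration $\mathcal F_s$ is spanned by the products of a monomial and a generator with $A\le s$. A filtered quasi-isomorphism is a filtered chain map of degree $0$ which is a quasi-isomorphism on each $\mathcal F_s$. Two complexes have the same filtered quasi-isomorphism type if a chain of such maps joins them.\footnote{One may insist on a chain $C\leftarrow C''\to C'$, as in \cite{MOST}. Indeed, given $C\to B\leftarrow C'$, take for $C''$ the shifted cone of $C\oplus C'\to B$.}

The complex $C^-(G)$ is the free $\Lambda$-module on $\Sym_n$. Its differential counts empty rectangles, each with a sign and with the product of the variables of the $O$'s it contains. In \cite{MOST} the signs come from a sign assignment, and in \cite{Ga} from the spin extension $\wS_n$. The latter complex $(\wC(G),\wdm)$ is recalled in Section~\ref{sec:complex}.

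\begin{theorem}[Gallais {\cite[Theorem 1.3]{Ga}}; compare {\cite[Theorem 1.2]{MOST}}]\label{thm:main}
Let $G$ present an oriented link with $l$ components, and suppose that $O_i\in\Os_i$ for $1\le i\le l$. As a complex over $\Z[U_1,\dots,U_l]$, the complex $(\wC(G),\wdm)$ has a filtered quasi-isomorphism type which depends only on the link.
\end{theorem}

The proofs in \cite{MOST,Ga}, and those in \cite[Chapters 5, 13, 15]{OSS}, enumerate new domains for each grid move. For a commutation one lists the juxtapositions of pentagons, hexagons and rectangles. For a stabilization one defines a map counting snail-like domains of unbounded complexity, and lists the ways in which they meet a rectangle. Over $\Z$ each case also needs a sign check.

We use only the list already needed for $\wdm\circ\wdm=0$. With an arbitrary weight on each square, it gives the identity
\[
D^2=\sum\text{weights of rows}-\sum\text{weights of columns}.
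\]
For a commutation, we write the pentagon map of \cite{MOST} as a divided difference of two differentials. The chain map and homotopy equations then follow from the identity. For a stabilization, we cancel generators in pairs. The identity forces the remaining differential to be that of the smaller grid, signs included (Proposition~\ref{prop:rigid}), so its terms need not be listed.

Several ingredients are borrowed. Differentials whose square is a scalar are familiar in Heegaard Floer theory \cite{AE,Ze}. Lemma~\ref{lem:spin} is Schur's Clifford algebra construction \cite{Sc}. Lemma~\ref{lem:cancel} is the usual Gaussian elimination (see \cite{Sk}), and Lemma~\ref{lem:positive} is from \cite{MOS,Sa}. The closest recent work is by Ballinger and Dunkerley \cite{BD}. They work modulo $2$ and consider grids with a variable in every square, graded by transversals. In \cite[\S8.2]{BD} they prove a general stabilization lemma by homological perturbation, followed by an identification of the reduced complex. Our stabilization argument follows the same plan. We believe that the rigidity argument and the algebraic treatment of commutation are new, though we know the identification step of \cite{BD} only in outline.

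Section~\ref{sec:algebra} contains two algebraic lemmas. In Section~\ref{sec:complex} we define the weighted operator, compute its square and prove its rigidity. Theorem~\ref{thm:main} is proved in Section~\ref{sec:properties}, and Section~\ref{sec:signs} recovers the sign assignments of \cite{MOST}. The proof quotes only Cromwell's theorem on grid moves and the two unsigned facts about rectangles in Lemma~\ref{lem:quoted}.

\section{Algebraic preliminaries}\label{sec:algebra}

The group $\wS_n$ is generated by a central element $z$ and by $\wt_0,\dots,\wt_{n-2}$, with relations
\[
z^2=1,\qquad \wt_i^{\,2}=z,\qquad \wt_i\wt_j=z\wt_j\wt_i\quad(|i-j|>1),\qquad
\wt_i\wt_{i+1}\wt_i=\wt_{i+1}\wt_i\wt_{i+1}.
\]
Its quotient by $z$ is $\Sym_n$, and we write $\x$ for the image of $\wx$. Put $\wt_{i,i+1}=\wt_i$, then $\wt_{i,j}=\wt_i\wt_{i+1,j}\wt_i$ for $j>i+1$, and $\wt_{j,i}=z\wt_{i,j}$.

\begin{lemma}\label{lem:spin}
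We have $z\ne1$. If $i\ne j$, $k\ne m$ and $\theta$ is the transposition $(i\,j)$, then
\begin{equation}\label{eq:spin}
\wt_{i,j}^{\,2}=z,\qquad \wt_{k,m}\,\wt_{i,j}=z\,\wt_{i,j}\,\wt_{\theta(k),\theta(m)}.
\end{equation}
\end{lemma}

\begin{proof}
Take the Clifford algebra of $\mathbb R^n$ with $v^2=-|v|^2$, and put $t_{i,j}=(e_i-e_j)/\sqrt2$. For a unit vector $u$, the map $v\mapsto uvu=v-2\langle u,v\rangle u$ is the reflection in $u^\perp$. Thus $t_{i,j}t_{k,m}t_{i,j}=t_{\theta(k),\theta(m)}$. It follows that $z\mapsto-1$, $\wt_i\mapsto t_{i,i+1}$ respects the relations and sends $\wt_{i,j}$ to $t_{i,j}$. The identities \eqref{eq:spin} hold in $\Sym_n$, hence in $\wS_n$ up to a factor $z$. They hold in the Clifford algebra, so there is no such factor.
\end{proof}

\begin{lemma}\label{lem:cancel}
Let $D$ be an endomorphism of a module $C=I\oplus S\oplus T$ whose square is a scalar $W$. Suppose that its component $D_{TS}\colon S\to T$ is invertible, and put
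\[
d=D_{II}-D_{IS}D_{TS}^{-1}D_{TI}.
\]
Then $Z=S\oplus D(S)$ is stable under $D$, we have $C=I\oplus Z$, and $D$ induces $d$ on $C/Z\cong I$. In particular $d^2=W$. If $W=0$, the projection $(C,D)\to(I,d)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Stability follows from $D^2=W$. Since $D(S)$ projects isomorphically to $T$, we have $C=I\oplus S\oplus D(S)$. For $v\in I$, the element $Dv-D(D_{TS}^{-1}D_{TI}v)$ has $T$-component $0$ and $I$-component $dv$. If $W=0$, then $Z$ is acyclic because $D\colon S\to D(S)$ is bijective.
\end{proof}

\section{The chain complex}\label{sec:complex}

Give each square $s$ a \emph{weight} $w(s)$ in a commutative ring $R$. A $2$-chain $\phi$ with multiplicities $\phi(s)$ has weight $w(\phi)=\prod_s w(s)^{\phi(s)}$. If a rectangle $r$ has its left side on the $i$-th vertical circle and its right side on the $j$-th, put $\wt_r=\wt_{i,j}$. The $R$-module $R[\wS_n]/(z+1)$ is free, with one basis element (up to sign) for each generator. On it define
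\[
D_w\,\wx=\sum_{r\text{ empty, starting at }\x}w(r)\,\wx\,\wt_r .
\]
Gallais's complex $(\wC(G),\wdm)$ is the case $R=\Lambda$, with $w(O_j)=U_j$ and all other weights $1$. The \emph{universal} weights are independent variables $w_s$, one for each square.

We take the following facts from the mod $2$ theory.

\begin{lemma}[{\cite[\S2.2]{MOST}}]\label{lem:quoted}\leavevmode
\begin{enumerate}
\item For any transversal $P$, the function $M_P$ does not depend on where the torus is cut open. If $r$ is an empty rectangle from $\x$ to $\y$, then $M_P(\x)-M_P(\y)=1-2\#(r\cap P)$.
\item Let $\phi$ be the sum of two consecutive empty rectangles leading from $\x$ to $\y$. If $\x=\y$, then $\phi$ is a row or a column, and each row and column arises from exactly one such pair. If $\x\ne\y$, then $\phi$ arises from exactly two pairs. Either the rectangles involve four distinct vertical circles and the two pairs differ by their order, or $\phi$ is L-shaped and the two pairs come from its horizontal and vertical cuts at the reflex corner.
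\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:square}
For all weights,
\[
D_w^2=\sum_{\text{\rm rows }\phi}w(\phi)-\sum_{\text{\rm columns }\phi}w(\phi).
\]
\end{proposition}

\begin{proof}
A row contributes $\wt_{i,j}\wt_{j,i}=1$ and a column contributes $\wt_{i,j}^{\,2}=z$. Two rectangles on four distinct circles anticommute by \eqref{eq:spin}. Consider an L-shape with vertical sides on the circles $i,j,k$, from left to right. Its vertical cut gives $\wt_{i,j}$ and $\wt_{j,k}$ in some order. Its horizontal cut gives $\wt_{i,k}$ and one of these two. By \eqref{eq:spin},
\[
\wt_{i,j}\wt_{j,k}=z\,\wt_{j,k}\wt_{i,k}=z\,\wt_{i,k}\wt_{i,j},\qquad
\wt_{j,k}\wt_{i,j}=z\,\wt_{i,j}\wt_{i,k}=z\,\wt_{i,k}\wt_{j,k}.
\]
These two chains of equalities lie over different permutations. So the two cuts belong to the same chain, and they cancel.
\end{proof}

In particular $\wdm\circ\wdm=0$. The next lemma will handle all the gradings.

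\begin{lemma}\label{lem:gradings}\leavevmode
\begin{enumerate}
\item With $P_i=\Os-\Os_i+\Xs_i$ and $Q_i=\Xs-\Xs_i+\Os_i$, we have
\begin{equation}\label{eq:alex}
4A_i+2(n_i-1)=M_{\Os}-M_{P_i}+M_{Q_i}-M_{\Xs}.
\end{equation}
\item Let $P'$ be obtained from a transversal $P$ by exchanging the two columns adjacent to a vertical circle $\beta$. Let $\gamma\subset\beta$ run upward from the height of the square of $P$ in the left column to that of the square of $P$ in the right column. Then $M_{P'}(\x)-M_P(\x)$ is $1$ if $\x$ meets $\gamma$, and $-1$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply $M_P(\x)-M_Q(\x)=\J(2\x-P-Q,Q-P)$ twice and use $P_i+Q_i=\Os+\Xs$. For (2), cut the torus away from $\beta$ vertically and away from $\gamma$ horizontally. The exchange lowers $\J(P,P)$ by $1$. It lowers $\J(\x,P)$ by $1$ if $\x$ meets $\gamma$, and otherwise leaves it unchanged.
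\end{proof}

By \eqref{eq:alex} and Lemma~\ref{lem:quoted}(1), $A$ does not depend on the cut, and an empty rectangle $r$ lowers $A_i$ by $\#(r\cap\Xs_i)-\#(r\cap\Os_i)$. Hence $\wdm$ is filtered and lowers $M$ by $1$.

A \emph{box} is a rectangle in the universal cover whose sides are horizontal and vertical and whose vertices NE, SW, NW, SE are centers of squares. A $2$-chain $\phi$ on the torus is a \emph{domain} from $\x$ to $\y$ if, for every box $B$,
\begin{equation}\label{eq:box}
\phi(\mathrm{NE})+\phi(\mathrm{SW})-\phi(\mathrm{NW})-\phi(\mathrm{SE})=\#(\x\cap B)-\#(\y\cap B).
\end{equation}
Rectangles are domains. The \emph{index} $\mu(\phi)=M(\x)-M(\y)+2\sum_j\phi(O_j)$ is additive, and equals $1$ on empty rectangles. By \eqref{eq:box}, two domains with the same ends differ by an integer combination of rows and columns, each of which has index $2$.

\begin{lemma}\label{lem:positive}
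A domain of index $1$ with nonnegative multiplicities is an empty rectangle.
\end{lemma}

\begin{proof}
It suffices to show that the support of a nonzero domain $\phi\ge0$ contains an empty rectangle starting at its initial generator $\x$. Subtracting it and repeating then writes $\phi$ as a sum of $\mu(\phi)$ empty rectangles. The claim is clear if the support contains a whole row or column, so assume that it does not.

Let $Q$ be a rectangular block of squares in the support which cannot be extended upward or to the right. There is a square of multiplicity $0$ just above $Q$, and another just to its right. They are the NW and SE vertices of a box whose SW vertex is in $Q$. By \eqref{eq:box}, $Q$ contains a point of $\x$ off its left and bottom sides.

The same argument, rotated by a half-turn, gives a point $p\in\x$ whose NE square is in the support. Extend this square to a block $Q$ as above. We obtain a rectangle in the support with SW corner $p$ and NE corner in $\x$. A smallest such rectangle is empty.
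\end{proof}

\begin{proposition}[Rigidity]\label{prop:rigid}
Let $D$ be the operator for the universal weights. Let $d$ be an endomorphism of the same module such that:
\begin{enumerate}
\item each monomial in the entry of $d$ from $\x$ to $\y$ is the weight of a domain of index $1$ from $\x$ to $\y$;
\item $d^2=D^2$;
\item $d\equiv D$ modulo $w_{s_0}$, for some square $s_0$.
\end{enumerate}
Then $d=D$.
\end{proposition}

\begin{proof}
Fix a basis. By Lemma~\ref{lem:positive}, $d$ counts each empty rectangle $r$ with some integer coefficient $d(r)$, and counts nothing else. The coefficient $D(r)$ is $\pm1$. Suppose that $r$ has $d(r)\ne D(r)$ and has minimal width with this property. By (3), $r$ contains $s_0$.

Let $r'$ be the rectangle of width one which starts at the final generator of $r$ and lies in the leftmost column of $r$. It sits on top of $r$, and it has no square in common with $r$ because $r$ is empty. So it avoids $s_0$, and $d(r')=D(r')$.

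If $r$ has width one, then $r+r'$ is a column and has no other decomposition. Otherwise $r+r'$ is L-shaped, and its other decomposition is the vertical cut. Both pieces of that cut are narrower than $r$, so $d$ and $D$ agree on them. In either case the coefficient of $w(r+r')$ in $d^2-D^2$, at the initial generator of $r$, is $(d(r)-D(r))D(r')\ne0$. This contradicts (2).
\end{proof}

\section{Properties of the chain complex}\label{sec:properties}

\begin{lemma}\label{lem:variables}
For a fixed diagram $G$, the filtered quasi-isomorphism type in Theorem~\ref{thm:main} does not depend on which $O$ is chosen on each component.
\end{lemma}

\begin{proof}
It suffices to replace $O_j$ by $O_k$ when some $X$ is in the row of $O_j$ and the column of $O_k$. Give this $X$ the weight $1+t$, so that the operator becomes $\wdm+tK$. Proposition~\ref{prop:square} gives $\wdm K+K\wdm=U_j-U_k$, as in \cite[\S2]{MOST}. The map $K$ lowers $M$ by $1$ and lowers the filtration at least as much as $U_j$ does.

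Let $Y$ be a new variable with the degrees of $U_j$. Let $C_j$ be the cone of $Y-U_j$ on $\wC(G)[Y]$, with differential $(v,v')\mapsto(-\wdm v,(Y-U_j)v+\wdm v')$ and with the first summand shifted in $M$ and $A$ accordingly. The map $Y-U_j$ is injective and homogeneous, with cokernel $\wC(G)$. So $C_j\to\wC(G)$ is a filtered quasi-isomorphism, under which $Y$ acts as $U_j$. Finally $(v,v')\mapsto(v,v'-Kv)$ is a $\Lambda[Y]$-linear filtered isomorphism $C_j\to C_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Cromwell's theorem \cite{Cr,Dy} (see \cite[\S3.1]{OSS}), two grid diagrams of the same oriented link are related by a sequence of the following moves and their inverses. Each move carries along the numbering of the components.
\begin{itemize}
\item A \emph{cyclic permutation} of the rows or of the columns.
\item A \emph{commutation}: the exchange of two adjacent columns whose pairs of markings lie in two disjoint cyclic intervals of rows, or the same move for rows.
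\item A \emph{stabilization}: the row and the column of a marking are each split in two, and the marking is replaced by three markings in the resulting $2\times2$ block.
\end{itemize}
Let $H$ be obtained from $G$ by one of these moves.

\head{Cyclic permutation.}
We follow \cite{Ga}. Let $\widetilde\sigma$ lift the cycle $\sigma$, and let $\varepsilon\colon\Sym_n\to\Z/2$ be the parity. For rows, $\wx\mapsto\widetilde\sigma\wx$ is an isomorphism of complexes. For columns, \eqref{eq:spin} gives $\widetilde\sigma\wt_{i,j}\widetilde\sigma^{-1}=z^{\varepsilon(\sigma)}\wt_{\sigma(i),\sigma(j)}$, so $\wx\mapsto(-1)^{\varepsilon(\sigma)\varepsilon(\x)}\wx\widetilde\sigma^{-1}$ is one. Both maps preserve $M$ and $A$.

\head{Commutation.}
Suppose that the two columns adjacent to a vertical circle $\beta$ are exchanged. We measure heights in the universal cover. Choose integers $a<b<a+n$ such that, in $G$, the markings of the right column lie between the heights $a$ and $b$, and those of the left column between $b$ and $a+n$.

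Give $O_j$ the weight $U_j$, give every $X$ of the $i$-th component a new weight $V_i$, and give the other squares weight $1$. The operators $D$ of $G$ and $D'$ of $H$ act on the same module, and $D^2=D'^2=0$ by Proposition~\ref{prop:square}. Let $u$ and $u'$ be the weights of the left and right columns of $G$, and let $\kappa=u/u'\ne1$. We compute over the field of fractions.

Define $f$ on $\Z$, up to a constant factor, by
\[
\frac{f(j+1)}{f(j)}=\frac{\text{weight in $G$ of the left square between heights $j$ and $j+1$}}{\text{weight in $G$ of the right square between heights $j$ and $j+1$}} .
\]
Thus $f(j+n)=\kappa f(j)$ and $f(b)=f(a)/u'$. A rectangle $r$ moves the point of the generator on $\beta$ from a height $h$ to a height $h'$. The point goes up along the left side of $r$, or down along its right side, or stays fixed if $r$ has no side on $\beta$. Let $w(r)$ be the weight of $r$ in $G$. If $j$ lies between $h$ and $h'$, ends included, then
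\begin{equation}\label{eq:mixed}
w(r)f(h')/f(j)\quad\text{is a monomial with nonnegative exponents.}
\end{equation}
Indeed, it is the weight of $r$ when the columns are exchanged only between the heights $j$ and $h'$. For $j=h$ it is the weight of $r$ in $H$.

For an integer $m$, let $F_m$ multiply $\wx$ by $f(h)/f(m)$, where the height $h$ of $\x$ on $\beta$ is taken in $[m,m+n)$. Define
\[
\Phi=\frac{D'F_a-F_aD}{\kappa-1},\qquad
\Psi=\frac{DF_b^{-1}-F_b^{-1}D'}{\kappa^{-1}-1}.
\]
Since $D^2=D'^2=0$, we have at once $D'\Phi=-\Phi D$ and $D\Psi=-\Psi D'$. Replacing $(G,H,a,b)$ by $(H,G,b,a+n)$ preserves our hypotheses and interchanges $\Phi$ and $\Psi$. So it is enough to study $\Phi$ and $\Psi\Phi$.

Take $h\in[a,a+n)$, and split $D=D_++D_0+D_-$ according as $h'\ge a+n$, $a\le h'<a+n$ or $h'<a$. Put
\[
D(t)=tD_++D_0+t^{-1}D_-,\qquad N=D_+-\kappa^{-1}D_- .
\]
The formula for the weights in $H$ says that $D'F_a=F_aD(\kappa)$. Since $D(\kappa)=D+(\kappa-1)N$, we get $\Phi=F_aN$, and therefore $D(\kappa)N=-ND$.

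\begin{lemma}\label{lem:comm}
The map $\Phi$ has polynomial entries, and $\Psi\Phi=-1-DK-KD$ for a map $K$ with polynomial entries.
\end{lemma}

\begin{proof}
In $F_aN$, a rectangle of $D_+$ has coefficient $w(r)f(h')/f(a+n)$ and a rectangle of $D_-$ has coefficient $-w(r)f(h')/f(a)$. Both are polynomial by \eqref{eq:mixed}.

The operator $D(t)$ is itself of the form $D_w$: in the row just below the height $a$, multiply the weight of the right square by $t$ and that of the left square by $t^{-1}$. By Proposition~\ref{prop:square},
\[
D(t)^2=u+u'-t^{-1}u-tu'.
\]
Write $\{E,E'\}=EE'+E'E$. The coefficients of $t^{\pm2}$ and $t$ give $D_\pm^2=0$ and $\{D_0,D_+\}=-u'$. Hence
\[
\kappa N^2=-\{D_+,D_-\}=-u'-\{D,D_+\}.
\]
Let $\pi$ be the projection onto the generators with $a\le h<b$. Then $u'F_b^{-1}F_a=1+(\kappa^{-1}-1)\pi$, so that $u'\Psi F_a=\kappa N+D\pi-\pi D(\kappa)$. Multiplying on the right by $N$ gives
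\[
u'\Psi\Phi=\kappa N^2+\{D,\pi N\}=-u'-\{D,D_+-\pi N\}.
\]
This is the required equation, with
\[
K=\frac{(1-\pi)D_+}{u'}+\frac{\pi D_-}{u}.
\]
A rectangle of $(1-\pi)D_+$ covers the right column between the heights $a+n$ and $b+n$, so its weight is divisible by $u'$. A rectangle of $\pi D_-$ covers the left column between $b-n$ and $a$, so its weight is divisible by $u$.
\end{proof}

It remains to check the degrees. Let $P$ be a transversal consisting of $\Os_i$ or $\Xs_i$ for each $i$. Extend $M_P$ by giving degree $-2$ to the variables of the markings in $P$ and degree $0$ to the others. Then $D_\pm$ have degree $-1$, and $u,u'$ have degree $-2$, so $K$ has degree $1$. The factor $f(h)/f(a)$ has degree $0$ if $\x$ meets the arc $\gamma$ of Lemma~\ref{lem:gradings}(2), and degree $2$ otherwise. By that lemma $F_a$ has degree $1$ as a map from $G$ to $H$, so $\Phi$ has degree $0$.

These degrees do not depend on $P$. By \eqref{eq:alex}, $\Phi$ and $K$ therefore preserve $A$, where $V_i$ raises $A_i$ by $1$. On setting all $V_i=1$ they become filtered. Thus $(-1)^M\Phi$ is a filtered homotopy equivalence $\wC(G)\to\wC(H)$, with inverse $-(-1)^M\Psi$.

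For a commutation of rows, interchange the two coordinates in this argument. The only effect is to change the sign of $D(t)^2$, so that $\Psi\Phi=1-DK-KD$.

\head{Stabilization.}
In every type of stabilization, one row of the $2\times2$ block contains two markings. Call them $O_0$ and $X'$, and let $\beta$ be the vertical circle between them. Let $X''$ be the $X$ in the column of $O_0$. Let $q$ be the square in the column of $X'$ and the row of $X''$. Then $G$ is recovered from $H$ by deleting the row and the column of $O_0$ and marking $q$ with an $X$. We use nothing else about the move.

Call the remaining squares of $H$ \emph{old}, and identify them with the squares of $G$. By Lemma~\ref{lem:variables}, we may assume that $O_0$ is not one of the chosen $O$'s. It thus suffices to find a $\Lambda$-linear filtered quasi-isomorphism $\wC(H)\to\wC(G)$, where $\Lambda$ is the ring of $G$.

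Let $c$ be the NW or SE corner of $O_0$, whichever lies on $\beta$. Let $s_0$ be the old square diagonally opposite to $O_0$ at $c$. After cyclic permutations we may assume $c=(n,n)$. The grid of $G$ is obtained from that of $H$ by erasing the two circles through $c$. We identify the generators of $G$ with those of $H$ containing $c$, and their lifts by the inclusion $\wS_n\subset\wS_{n+1}$.

\head{Step 1: this identification preserves $M$ and $A$.}
Let $\x$ be a generator and $P$ a transversal of $G$. In each coordinate, every point of $\x$ and of $P$ is strictly on the same side of $c$ and $O_0$. Also $\J(c,O_0)=0$. Hence $M_{P\cup O_0}(\x\cup c)=M_P(\x)$, and in particular $M$ is preserved.

If $q\in P$, exchanging the two columns along $\beta$ turns $P\cup O_0$ into $P-q+X'+X''$. This lowers the degree of $\x\cup c$ by $1$, by Lemma~\ref{lem:gradings}(2). Indeed $c$ lies just below the start of $\gamma$ if $O_0$ is on the left, and just above its end if $O_0$ is on the right. So in \eqref{eq:alex}, the terms whose transversal contains $q$ drop by $1$ and the others are unchanged. If $O_0$ is on the $i$-th component, the terms which drop are $M_{P_i}$ and $M_\Xs$, while $n_i$ grows by $1$. Otherwise they are $M_{Q_i}$ and $M_\Xs$. In both cases $A_i$ is preserved.

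\head{Step 2: pairing the generators.}
Let $R=\Z[w_s]$ and $D$ be the universal ring and operator of $G$. Give weights in $R[U_0]$ to the squares of $H$ as follows: $U_0$ to $O_0$, $w_q$ to both $X'$ and $X''$, $w_s$ to each old square $s\ne q$, and $1$ to all other squares, including $q$. Let $E$ be the resulting operator. The row and the column of $O_0$ have the same weight $U_0w_q$, and the other rows and columns have the same weights as in $G$. So $E^2$ and $D^2$ are the same scalar in $R$.

Each generator $\x$ of $H$ is the start of exactly one rectangle $\rho(\x)$ contained in the row of $O_0$. It ends at a generator $\x^*$, and $\rho(\x)+\rho(\x^*)$ is the whole row. Exactly one of these two rectangles avoids $X'$. We call its initial generator a \emph{source}. No source contains $c$, since $c$ is the SW or NE corner of $X'$. For a source $\x$, the rectangle $\rho(\x)$ has weight $U_0$ if $c\in\x^*$, and weight $1$ otherwise.

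As an $R$-module, the module of $H$ has the basis $U_0^j\wx$, up to signs. Let $I$ be spanned by the basis elements with $j=0$ and $c\in\x$. Let $S$ be spanned by those for which $\x$ is a source, and $T$ by all the others. By the previous paragraph, the rectangles $\rho(\x)$ define an isomorphism $\delta\colon S\to T$ which matches the bases up to sign. Write $E_{TS}=\delta+\eta$. Every rectangle counted by $\eta$ contains a square outside the row of $O_0$.

\head{Step 3: $E_{TS}$ is invertible.}
We show that the series
\begin{equation}\label{eq:series}
E_{TS}^{-1}=\delta^{-1}\sum_{k\ge0}(-\eta\delta^{-1})^k
\end{equation}
is finite on each basis element. Give area $n$ to $O_0$ and $X'$, and area $0$ to the rest of their row. Outside this row, give area $1$ to the squares of the two columns along $\beta$, and area $2$ to the other squares. Every row and column of $H$ has area $2n$. So the area of a domain of index $0$ depends only on its ends, and takes finitely many values.

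A term of $(\eta\delta^{-1})^k(U_0^j\wy)$ comes from a domain $\phi=\sum_{i=1}^k(r_i-\rho_i)$ of index $0$. Here the $r_i$ are counted by $\eta$ and the $\rho_i$ by $\delta$. We have $\phi(X')\ge0$, and $\phi(O_0)\ge-j$ because the final exponent of $U_0$ is nonnegative. Thus $\phi$ has area at least $k-nj$, which bounds $k$.

Lemma~\ref{lem:cancel} now gives an endomorphism $d$ of $I$, which is the module of $G$, with $d^2=D^2$.

\head{Step 4: $d=D$.}
We check conditions (1) and (3) of Proposition~\ref{prop:rigid}. By \eqref{eq:series}, each term of $d$ comes from a domain
\[
\phi=r_0-\rho_1+r_1-\dots-\rho_k+r_k\qquad(k\ge0)
\]
in $H$, between generators $\x,\y$ which contain $c$. The $r_i$ are empty rectangles and the $\rho_i$ lie in the row of $O_0$. This domain has index $1$, and $\phi(O_0)=0$ since no power of $U_0$ occurs in $I$.

Let $\bar\phi$ be the restriction of $\phi$ to the old squares. It is nonnegative. By \eqref{eq:box} it is a domain of $G$ from $\x$ to $\y$, and by Step~1 it has index $1$. Apply \eqref{eq:box} to a box of width one with vertices $O_0,X',q,X''$. Since $\x$ and $\y$ agree on $\beta$, we get $\phi(X')+\phi(X'')=\phi(q)$. So the weight of $\phi$ is the universal weight of $\bar\phi$. This proves (1).

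The terms with $k=0$ are the empty rectangles of $H$ which keep $c$ fixed. They are exactly the empty rectangles of $G$ which avoid $s_0$, with the same elements $\wt_r$. If $k\ge1$, then $r_k$ starts at a source and ends in $I$, so $c$ is its NW or SE corner. It therefore contains $O_0$ or $s_0$, and it cannot contain $O_0$ because it ends in $I$. Hence these terms are divisible by $w_{s_0}$. This proves (3), and $d=D$.

\medskip
Finally, send $w_s$ to $U_j$ if $s=O_j$, and to $1$ otherwise. Then $E$ becomes the differential of $\wC(H)$ and $d$ becomes that of $\wC(G)$. The splitting $I\oplus S\oplus T$ respects the grading and the filtration. The map $\delta$ preserves the Alexander level of each basis element, since its rectangles contain no $X$. So $E_{TS}^{-1}$ is filtered by \eqref{eq:series}. Applying Lemma~\ref{lem:cancel} to each $\mathcal F_s$, and using Step~1, we see that the projection $\wC(H)\to\wC(G)$ is a $\Lambda$-linear filtered quasi-isomorphism. This completes the proof of the theorem.
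\end{proof}

\section{Sign assignment induced by the complex}\label{sec:signs}

The comparison with \cite{MOST}, due to Gallais, can also be read off from Proposition~\ref{prop:square}.

\begin{definition}[\cite{MOST}]
A \emph{sign assignment} is a function $\mathbf S$ from empty rectangles to $\{\pm1\}$ with the following properties. For consecutive rectangles, the product $\mathbf S(r_1)\mathbf S(r_2)$ is $1$ if $r_1+r_2$ is a row and $-1$ if it is a column. It takes opposite values on two different decompositions of the same domain.
\end{definition}

Choose a lift $\wx$ of each generator $\x$. For an empty rectangle $r$ from $\x$ to $\y$, define $\mathbf S(r)$ by the equation $\wx\,\wt_r=\mathbf S(r)\,\wy$ in $\wC(G)$.

\begin{proposition}
The function $\mathbf S$ is a sign assignment. The map $\x\mapsto\wx$ is a filtered isomorphism from the complex $C^-(G)$ defined by $\mathbf S$ to $\wC(G)$.
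\end{proposition}

\begin{proof}
For the universal weights, distinct domains starting at a given generator have distinct monomials. The coefficients of Proposition~\ref{prop:square} are then exactly the three required properties. The second statement is the definition of $\mathbf S$.
\end{proof}

\begin{thebibliography}{MOST}

\bibitem[AE]{AE} A. Alishahi and E. Eftekhary, \emph{A refinement of sutured Floer homology}, J. Symplectic Geom. 13 (2015), 609--743.

\bibitem[BD]{BD} W. Ballinger and G. Dunkerley, \emph{Twisting and foam inequalities for the upsilon invariant}, arXiv:2611.23521.

\bibitem[Cr]{Cr} P. Cromwell, \emph{Embedding knots and links in an open book I: Basic properties}, Topology Appl. 64 (1995), 37--58.

\bibitem[Dy]{Dy} I. Dynnikov, \emph{Arc-presentations of links: monotonic simplification}, Fund. Math. 190 (2006), 29--76.

\bibitem[Ga]{Ga} \'E. Gallais, \emph{Sign refinement for combinatorial link Floer homology}, Algebr. Geom. Topol. 8 (2008), 1581--1592. We refer to the June 2007 version, arXiv:0706.0089.

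\bibitem[MOS]{MOS} C. Manolescu, P. Ozsv\'ath and S. Sarkar, \emph{A combinatorial description of knot Floer homology}, Ann. of Math. 169 (2009), 633--660.

\bibitem[MOST]{MOST} C. Manolescu, P. Ozsv\'ath, Z. Szab\'o and D. Thurston, \emph{On combinatorial link Floer homology}, Geom. Topol. 11 (2007), 2339--2412.

\bibitem[OSS]{OSS} P. Ozsv\'ath, A. Stipsicz and Z. Szab\'o, \emph{Grid homology for knots and links}, Math. Surveys Monogr. 208, Amer. Math. Soc., 2015.

\bibitem[OS1]{OS1} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. 186 (2004), 58--116.

\bibitem[OS2]{OS2} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks, link invariants and the multi-variable Alexander polynomial}, Algebr. Geom. Topol. 8 (2008), 615--692.

\bibitem[Ra]{Ras} J. Rasmussen, \emph{Floer homology and knot complements}, Ph.D. thesis, Harvard University, 2003.

\bibitem[Sa]{Sa} S. Sarkar, \emph{Grid diagrams and shellability}, arXiv:0901.2156, Lemmas 3.4 and 3.5.

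\bibitem[Sc]{Sc} I. Schur, \emph{\"Uber die Darstellung der symmetrischen und der alternierenden Gruppe durch gebrochene lineare Substitutionen}, J. Reine Angew. Math. 139 (1911), 155--250.

\bibitem[Sk]{Sk} E. Sk\"oldberg, \emph{Morse theory from an algebraic viewpoint}, Trans. Amer. Math. Soc. 358 (2006), 115--129.

\bibitem[Ze]{Ze} I. Zemke, \emph{Quasistabilization and basepoint moving maps in link Floer homology}, Algebr. Geom. Topol. 17 (2017), 3461--3518.

\end{thebibliography}

\end{document}
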